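\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2.5em}
\setlist[itemize]{leftmargin=2.5em,label=$-$}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{pop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{ex}[dfn]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\ta}{\tilde{\measuredangle}}
\newcommand{\ma}{\measuredangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}{\frac{\pi}{2}}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Bonnet-Myers rigidity for Lorentzian pre-length spaces: classification and optimal stability}
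\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a connected globally hyperbolic Lorentzian length space with timelike curvature bounded below by $-1$ which contains a distance realizer of length $\pi$ is either an interval or a warped product $(-\hp,\hp)\times_{\cos}S$ over an Alexandrov space of curvature at least $-1$. This removes geodesic prolongation, non-degeneracy, regularity and properness from a theorem of Beran. Under a global curvature bound, order completeness can replace compactness of causal diamonds. The result then characterizes these warped products, including the infinite-dimensional ones. It is deduced from a stability theorem: a realizer of length $\pi-\eps$ forces a warped product structure up to an error of order $\eps$. The constants do not depend on a dimension, and the order is optimal.
\vspace{1em}

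\noindent\emph{Keywords:} Lorentzian length spaces, synthetic curvature bounds, warped products, almost rigidity
\medskip

\noindent\emph{MSC2020:} 53C50, 53C23, 53C24
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
A complete Riemannian manifold with Ricci curvature at least that of the unit sphere has diameter at most $\pi$, and by Cheng's theorem \cite{Cheng} only the sphere attains this value. For complete length spaces with Alexandrov curvature at least $1$, the same bound holds apart from one-dimensional exceptions, and the extremal spaces are spherical suspensions \cite{BGP,BBI}. In this metric version, geodesics need not be extendible.

The Lorentzian counterpart of a spherical suspension is the \emph{anti-de Sitter suspension}
\[
\Sigma(S):=(-\tfrac\pi2,\tfrac\pi2)\times_{\cos}S
\]
of a metric space $S$. For smooth spacetimes, a warped product splitting of this form was obtained under a Ricci bound by Andersson, Galloway and Howard \cite[Thm.\ 4.1]{AGH}. For the Lorentzian length spaces of Kunzinger and S\"amann \cite{KS}, the diameter bound is due to Beran, Napper and Rott \cite{BNR}. Adapting the splitting theorem of \cite{BORS}, Beran treated the case of equality.

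\begin{thm}[Beran \cite{Ber}]\label{thm:beran}
Suppose that a connected globally hyperbolic Lorentzian length space $X$ has global timelike curvature bounded below by $-1$ and contains a timelike distance realizer of length $\pi$. Suppose also that
\begin{itemize}
\item $X$ satisfies timelike geodesic prolongation,
\item any two points $x\ll z$ are vertices of a non-degenerate timelike triangle,
\item $X$ is regularly localizable and its metric is proper.
\end{itemize}
Then $X$ is the suspension of a proper geodesic space of curvature at least $-1$.
\end{thm}

The first of these additional hypotheses is a severe restriction, as is pointed out in \cite{Ber}. In $\Sigma(S)$ it forces every shortest path of $S$ to extend beyond its endpoints, which already rules out $S=[0,1]$ and the surface of a cube. Global hyperbolicity further rules out $S=\ell^2$.

We show that all three additional hypotheses can be dropped. Global hyperbolicity can be weakened to forward completeness, which asks that bounded chronological sequences subconverge. The realizer of length $\pi$ need not be given in advance either.

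\begin{thm}[Rigidity]\label{thm:main}
Let $X$ be a connected, strongly causal, geodesic and forward complete Lorentzian pre-length space with global timelike curvature bounded below by $-1$. Then either $X$ is an open interval of length greater than $\pi$, or $\tau<\pi$ everywhere. In the second case the following are equivalent:
\begin{enumerate}
\item $X$ contains a timelike distance realizer of length $\pi$, defined on an open interval.
\item Some point of $X$ is timelike related to the midpoints of a sequence of distance realizers whose lengths tend to $\pi$.
\item There are a complete geodesic metric space $S$ of Alexandrov curvature at least $-1$ and a $\tau$-preserving homeomorphism $X\to\Sigma(S)$.
\end{enumerate}
This homeomorphism preserves $\leq$ if the causal diamonds of $X$ are closed. Conversely, $\Sigma(S)$ satisfies the hypotheses of the theorem for every $S$ as in (iii).
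\end{thm}

For globally hyperbolic spaces, a local curvature bound is enough.

\begin{cor}\label{cor:gh}
Let $X$ be a connected globally hyperbolic Lorentzian length space with timelike curvature bounded below by $-1$ which contains a timelike distance realizer of length $\pi$. Then $X$ is an interval, or there is a $\tau$- and $\leq$-preserving homeomorphism $X\to\Sigma(S)$, where $S$ is a proper geodesic space of curvature at least $-1$.
\end{cor}

The condition $\sup\tau=\pi$ alone does not imply rigidity, see Example \ref{ex:wedge}. It does so for spatially compact spaces, such as spacetimes with a compact Cauchy surface.

\begin{cor}[Maximal diameter]\label{cor:compact}
Let $X$ be a connected globally hyperbolic Lorentzian length space with timelike curvature bounded below by $-1$ and $\sup\tau\geq\pi$. If $X=J^-(A)\cup J^+(A)$ for a compact set $A$, then the conclusion of Corollary \ref{cor:gh} holds with $S$ compact.
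\end{cor}

These results come from a quantitative statement which needs no completeness at all. Write $\tau_r(s,t)$ for the time separation from $(s,0)$ to $(t,r)$ in $\Sigma(\R)$. The time separation from $(s,x)$ to $(t,y)$ in $\Sigma(S)$ is then $\tau_{d_S(x,y)}(s,t)$.

\begin{thm}[Stability]\label{thm:stab}
For each $T\in(0,\hp)$ there are $\eps_0,C>0$ with the following property. Let $X$ be a regular Lorentzian pre-length space with global timelike curvature bounded below by $-1$. Let $\gamma:[-\hp+\eps,\hp]\to X$ be a distance realizer in $\tau$-arclength, where $0<\eps\leq\eps_0$. Then there are a pointed metric space $(S,d_S,x_0)$ and a map $f:[-T,T]\times S\to X$ such that $f(t,x_0)=\gamma(t)$, the image of $f$ contains $I(\gamma(-T),\gamma(T))$, and
\begin{equation}\label{eq:stab}
\tau_{r+C\eps}(s,t)\leq\tau\big(f(s,x),f(t,y)\big)\leq\tau_{(r-C\eps)^+}(s,t),\qquad r=d_S(x,y),
\end{equation}
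for all $s,t\in[-T,T]$ and $x,y\in S$. In particular, $f$ changes $\cos\tau$ by at most $2C\eps$. The error $C\eps$ in \eqref{eq:stab} cannot be replaced by $o(\eps)$, even for smooth spacetimes.
\end{thm}

The closest earlier result is the almost-splitting theorem of Gigli, Graf, McCann, Ohanyan, Woolgar and Zanardini \cite{GGMOWZ}. It compares diamonds in smooth globally hyperbolic spacetimes with diamonds in Lorentzian products, and is proved by means of gradient flows. As there, the fibre in the quantitative statement is only a metric space; we do not claim a curvature bound for it. Synthetic Ricci bounds are not treated here.

\medskip

The proof of Theorem \ref{thm:beran} in \cite{Ber} constructs asymptotes as limit curves and controls them through the continuity of angles, which is where compactness and prolongation enter. We use neither asymptotes nor continuity of angles. The quantity $c$ that measures the distance between parallel lines in \cite{Ber,BORS} is viewed here as a comparison angle at an endpoint of $\gamma$. The two endpoints give the same value up to $O(\eps)$, and this value satisfies all triangle inequalities up to $O(\eps)$.

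The tool for proving this is the four-point condition of Beran, Kunzinger and Rott \cite{BKR}. It involves a triangle inequality for angles which is obtained from prolongation in \cite{BS} and is assumed in \cite{BKR,BHNR}. We derive it from triangle comparison alone, using the device from Alexandrov geometry of moving the vertex into the interior of a geodesic (cf.\ \cite{AKP}).

Section \ref{sec:prelim} fixes the definitions and records the concavity inequality on which everything rests. Section \ref{sec:warped} describes suspensions and proves the four-point condition. Realizers of length close to $\pi$ are studied in Section \ref{sec:lines}, which ends with the proof of Theorem \ref{thm:stab}. Section \ref{sec:proof} contains the proofs of Theorem \ref{thm:main} and its corollaries.

\subsection*{Notation and conventions}
Signs of curvature bounds follow \cite{KS,Ber}, and other negative bounds reduce to $-1$ by scaling. Two-dimensional anti-de Sitter space is denoted by $\AdS$, and bars mark objects in model spaces. We put $r^+=\max(r,0)$ and $|xy|=\max(\tau(x,y),\tau(y,x))$. An interval $J\subseteq\R$ carries the time separation $(t-s)^+$. Causal curves are continuous. Requiring them to be locally Lipschitz up to parametrization, as in \cite{KS}, changes nothing below. All hypotheses other than forward completeness are invariant under time reversal, and we use the time-reversed versions of our lemmas freely.

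\section{Preliminaries}\label{sec:prelim}
\subsection{Basic theory of Lorentzian pre-length spaces}
A \emph{Lorentzian pre-length space} \cite{KS} is a metric space $(X,d)$ with a preorder $\leq$, a transitive relation $\ll$ contained in $\leq$, and a lower semicontinuous function $\tau:X\times X\to[0,\infty]$. One requires that $\tau(x,y)>0$ exactly when $x\ll y$, and that $\tau(x,z)\geq\tau(x,y)+\tau(y,z)$ whenever $x\leq y\leq z$. The timelike futures and pasts $I^\pm(x)$ are open. Timelike and causal diamonds are denoted by $I(x,y)$ and $J(x,y)$. A \emph{distance realizer} is a future directed causal curve along which $\tau$ is finite and additive.

\begin{dfn}
The space $X$ is called
\begin{itemize}
\item \emph{strongly causal} if timelike diamonds form a subbasis of its topology,
\item \emph{geodesic} if any two points $x\ll y$ are joined by a distance realizer,
\item \emph{regular} if no distance realizer of positive length has a non-constant piece of length zero,
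\item \emph{forward complete} if every sequence with $p_k\ll p_{k+1}\ll z$ for all $k$ and some $z\in X$ has a convergent subsequence.
\end{itemize}
\end{dfn}

The last notion is a variant of those in \cite{BBC,Min}, and it holds whenever causal diamonds are compact. In a strongly causal space with more than one point, every point lies in a timelike diamond, so all the sets $I^\pm(p)$ are non-empty.

\begin{lem}\label{lem:clopen}
Let $X$ be connected, with $I^-(p)\neq\emptyset$ for all $p$. If $B\neq\emptyset$ and $I^+(B)\cup I^-(B)\subseteq B$, then $B=X$.
\end{lem}
\begin{proof}
Let $p'\ll p$. The neighbourhood $I^+(p')$ of $p$ lies in $B$ if $p\in B$, and is disjoint from $B$ otherwise.
\end{proof}

\subsection{Timelike curvature bounds}
A \emph{timelike triangle} consists of points $x\ll y\ll z$ and distance realizers joining them, which may a priori have null pieces. If $\tau(x,z)<\pi$, there is a \emph{comparison triangle} in $\AdS$ with the same side lengths. The \emph{comparison point} of a point on a side is the point on the corresponding side with the same time separations from its endpoints.

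\begin{dfn}[\cite{KS,BNR}]\label{def:curv}
$X$ has \emph{global timelike curvature bounded below by $-1$} if
\begin{enumerate}
\item the set $\{\tau<\pi\}$ is open and $\tau$ is continuous on it,
\item points with $0<\tau(x,y)<\pi$ are joined by a distance realizer,
\item $\tau(p,q)\leq\bar\tau(\bar p,\bar q)$ for all points $p,q$ on the sides of a timelike triangle with side lengths less than $\pi$.
\end{enumerate}
It has \emph{timelike curvature bounded below by $-1$} if it is covered by open subsets in which (i)--(iii) hold.
\end{dfn}

By (i) and additivity, the length of an initial piece of a distance realizer depends continuously on its end parameter. The next lemma is close to results of Beran, Harvey and S\"amann \cite{BHS}. We give a proof of the version that we need.

\begin{lem}[Regularity]\label{lem:regular}
A strongly causal geodesic space with global timelike curvature bounded below by $-1$ is regular.
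\end{lem}
\begin{proof}
Let $\sigma$ be a distance realizer of positive length, and let $[s_0,s_1]$ be a maximal interval on which it has length zero. Reversing time if necessary, we may assume that $s_0$ is not the initial parameter. Then $\sigma(s)\ll m:=\sigma(s_0)$ for $s<s_0$.

Let $I(p,q_0)$ contain $m$. On a realizer from $m$ to $q_0$, choose $q$ with $0<\tau(m,q)<\pi$. Then choose $x=\sigma(s)$ with $s<s_0$ and $\tau(x,q)<\pi$. Suppose that $m'\in\sigma([s_0,s_1])$ satisfies $m'\ll q$. In the triangle $x,m',q$ with first side along $\sigma$, the comparison point of $m$ is the vertex $\bar m'$. Hence $\tau(m,q)\leq\tau(m',q)$. So the continuous function $\tau(\sigma(\cdot),q)$ on $[s_0,s_1]$ omits the values in $(0,\tau(m,q))$, and therefore never vanishes. Thus $\sigma([s_0,s_1])$ lies in every timelike diamond containing $m$. By strong causality it equals $\{m\}$.
\end{proof}

In a regular space satisfying (i), every distance realizer of positive length has a continuous parametrization with $\tau(\sigma(s),\sigma(t))=(t-s)^+$. From now on, \emph{realizer} means a distance realizer parametrized in this way.

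\begin{lem}[Concavity]\label{lem:concave}
Let $X$ be regular with global timelike curvature bounded below by $-1$. Let $\sigma$ be a realizer of length less than $\pi$ and $p\in X$. Let $s_1<s_2<s_3$ be parameters with $0<|p\sigma(s_i)|<\pi$. Then $g(s)=\cos|p\sigma(s)|$ satisfies
\begin{equation}\label{eq:concave}
\sin(s_3-s_1)\,g(s_2)\geq\sin(s_3-s_2)\,g(s_1)+\sin(s_2-s_1)\,g(s_3).
\end{equation}
\end{lem}
\begin{proof}
Realize $\AdS$ as the universal cover of the quadric $\langle v,v\rangle=-1$ in a space of signature $(-,-,+)$. There $\cos|\bar p\bar q|=-\langle\bar p,\bar q\rangle$ whenever $0<|\bar p\bar q|<\pi$, and realizers solve $\bar\sigma''+\bar\sigma=0$. So equality holds in \eqref{eq:concave} in a comparison triangle for $p,\sigma(s_1),\sigma(s_3)$. Now use $0<|p\sigma(s_2)|\leq|\bar p\bar\sigma(s_2)|<\pi$.
\end{proof}

\subsection{Angles and comparison angles}
Let $x,y,z$ be pairwise timelike related, with time separations less than $\pi$. The \emph{comparison angle} $\ta_x(y,z)\geq0$ is the hyperbolic angle at $\bar x$ in a comparison triangle. It is given by the law of cosines \cite{BS},
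\begin{equation}\label{eq:loc}
\cos|yz|=\cos|xy|\cos|xz|\mp\sin|xy|\sin|xz|\cosh\ta_x(y,z),
\end{equation}
where the minus sign applies if $x$ lies between $y$ and $z$ in the order $\ll$. Solving for $\sinh^2\ta_x(y,z)$ gives the law of sines:
\begin{equation}\label{eq:los}
\sin|xy|\sin|xz|\sinh\ta_x(y,z)\quad\text{is symmetric in }x,y,z.
\end{equation}
For timelike curves $\alpha,\beta$ issuing from $x$, the \emph{upper angle} $\ma_x(\alpha,\beta)$ is the upper limit of $\ta_x(\alpha(s),\beta(t))$ as both points tend to $x$.

\begin{lem}[Monotonicity]\label{lem:mono}
Let $X$ and $\sigma$ be as in Lemma \ref{lem:concave}, and let $w$ lie on $\sigma$. On the set where it is defined, $s\mapsto\ta_w(p,\sigma(s))$ is non-increasing if $w\ll p$, and non-decreasing if $p\ll w$.
\end{lem}
\begin{proof}
Let $w=\sigma(0)\ll p$. For both signs of $s$, \eqref{eq:loc} reads
\[
\frac{g(s)-g(0)\cos s}{\sin s}=\sin|wp|\cosh\ta_w(p,\sigma(s)).
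\]
By \eqref{eq:concave} with one of the $s_i$ equal to $0$, the left hand side is non-increasing in $s\neq0$. The other case follows by time reversal.
\end{proof}

\section{Lorentzian warped products}\label{sec:warped}
\subsection{Anti-de Sitter suspensions}
Let $\eta(t)=\arsinh(\tan t)$ be conformal time. For $r\geq0$ and $s,t\in(-\hp,\hp)$, put $\tau_r(s,t)=0$ if $r\geq\eta(t)-\eta(s)$. Otherwise define $\tau_r(s,t)\in(0,\pi)$ by
\begin{equation}\label{eq:taur}
\cos\tau_r(s,t)=\sin s\sin t+\cos s\cos t\cosh r.
\end{equation}
The right hand side equals $1$ at $r=\eta(t)-\eta(s)$, so $\tau_r(s,t)$ is continuous in $(r,s,t)$. We have $\tau_0(s,t)=(t-s)^+$. As a function of $r$, $\tau_r(s,t)$ is non-increasing, and strictly decreasing where it is positive. Moreover $\cos\tau_r(s,t)$ is $2$-Lipschitz in $r$, because $\cos s\cos t\sinh r\leq2$ where $\tau_r(s,t)>0$.

\begin{dfn}[cf.\ \cite{AGKS,Ber}]
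For a metric space $S$, the \emph{suspension} $\Sigma(S)$ is the set $(-\hp,\hp)\times S$ with the metric $|\eta(s)-\eta(t)|+d_S(x,y)$ and the time separation $\tau((s,x),(t,y))=\tau_{d_S(x,y)}(s,t)$. We set $(s,x)\leq(t,y)$ if $d_S(x,y)\leq\eta(t)-\eta(s)$.
\end{dfn}

The open metric balls of $\Sigma(S)$ are timelike diamonds, so $\Sigma(S)$ is strongly causal. The map
\begin{equation}\label{eq:quadric}
(t,x)\mapsto(\sin t,\cos t\cosh x,\cos t\sinh x)
\end{equation}
identifies $\AdS':=\Sigma(\R)$ with a timelike diamond in $\AdS$. The vertical lines are the realizers of length $\pi$ between its two tips. The next lemma is known (\cite[Thm.\ 3.29]{AGKS}, \cite[Prop.\ 3.4]{Ber}).

\begin{lem}[Realizers in suspensions]\label{lem:proj}
Let $(u,\xi):[0,L]\to\Sigma(S)$ be a distance realizer of positive length, and put $r(s)=d_S(\xi(0),\xi(s))$. Then $d_S(\xi(s),\xi(s'))=r(s')-r(s)$ for $s\leq s'$, and $(u,r)$ is a distance realizer in $\AdS'$.
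\end{lem}
\begin{proof}
Let $d_1,d_2,d_3$ be the distances between consecutive points of $\xi(0)$, $\xi(s)$, $\xi(s')$, $\xi(L)$. The reverse triangle inequality in $\AdS'$ gives
\[
\tau_{d_1+d_2+d_3}(u(0),u(L))\geq\tau_{r(L)}(u(0),u(L))>0.
\]
Hence $d_1+d_2+d_3\leq r(L)$. So equality holds, and both claims follow.
\end{proof}

A complete length space has \emph{curvature at least $-1$} if, for all points $w$ and $y_1,y_2,y_3\neq w$, the three comparison angles at $w$, taken in the hyperbolic plane $\mathbb H^2$, sum to at most $2\pi$ \cite{BGP,AKP}. The following is the global form of the argument for \cite[Thm.\ 5.3]{AGKS}.

\begin{pop}\label{pop:converse}
If $S$ is a complete geodesic space of curvature at least $-1$, then $\Sigma(S)$ satisfies the hypotheses of Theorem \ref{thm:main}.
\end{pop}
\begin{proof}
The space $\Sigma(S)$ is connected and strongly causal, and $\tau$ is continuous. It is geodesic, since a shortest path in $S$ spans a strip isomorphic to a strip in $\AdS'$. Along a bounded chronological sequence $(t_k,x_k)$, the numbers $\eta(t_k)$ converge and $d_S(x_k,x_l)\leq|\eta(t_k)-\eta(t_l)|$. So the sequence converges.

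By Lemma \ref{lem:proj}, a timelike triangle projects to a geodesic triangle in $S$. Take a comparison triangle in $\mathbb H^2$ for the projection, and lift it to $\Sigma(\mathbb H^2)$ using the original $t$-coordinates. The lift is a timelike triangle with the same side lengths in three-dimensional anti-de Sitter space. It lies in a totally geodesic copy of $\AdS$, so it is a comparison triangle. Distances between points on the sides are at least as large in $S$ as in $\mathbb H^2$, and $\tau_r$ is non-increasing in $r$. This gives Definition \ref{def:curv}(iii).
\end{proof}

\subsection{Comparison from a pole}
Any point $o$ of a Lorentzian pre-length space $X$ can be treated like the past tip of $\AdS'$. Put $b=\tau(o,\cdot)-\hp$. If $o\ll x\ll y$ and $\tau(o,y)<\pi$, then \eqref{eq:loc} says that
\begin{equation}\label{eq:pole}
\tau(x,y)=\tau_c(b(x),b(y)),\qquad c=\ta_o(x,y).
\end{equation}
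Thus $(b(x),0)$, $(b(y),c)$ and the past tip form a comparison triangle. The numbers $\ta_x(o,y)$ and $\ta_y(o,x)$ are the angles between the vertical and the realizer joining these two points. The same statements hold for $x\ll y\ll o$ with $b=\hp-\tau(\cdot,o)$. For $r\geq0$, monotonicity gives
\begin{equation}\label{eq:pole2}
\tau(x,y)\geq\tau_r(b(x),b(y))\iff\ta_o(x,y)\leq r.
\end{equation}

\begin{dfn}
Let $J\subseteq(-\hp,\hp)$ be an interval. The \emph{gap} $D_J(\alpha,\beta)\in[0,\infty]$ between maps $\alpha,\beta:J\to X$ is the infimum of all $r\geq0$ such that
\[
\tau(\alpha(s),\beta(t))\geq\tau_r(s,t)\quad\text{and}\quad\tau(\beta(s),\alpha(t))\geq\tau_r(s,t)\qquad\text{for all }s,t\in J.
\]
\end{dfn}
By continuity, a finite gap is attained.

\begin{lem}\label{lem:gap}
We have $D_J(\alpha,\zeta)\leq D_J(\alpha,\beta)+D_J(\beta,\zeta)$.
\end{lem}
\begin{proof}
Let $r_1>D_J(\alpha,\beta)$ and $r_2>D_J(\beta,\zeta)$, and suppose $\tau_{r_1+r_2}(s,t)>0$. The realizer from $(s,0)$ to $(t,r_1+r_2)$ in $\AdS'$ passes through a point $(u,r_1)$ with $s<u<t$. Then $\alpha(s)\ll\beta(u)\ll\zeta(t)$, and
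\[
\tau(\alpha(s),\zeta(t))\geq\tau_{r_1}(s,u)+\tau_{r_2}(u,t)=\tau_{r_1+r_2}(s,t).
\]
The same holds with $\alpha$ and $\zeta$ exchanged.
\end{proof}

\begin{pop}[Four-point condition]\label{pop:four}
Let $X$ be regular with global timelike curvature bounded below by $-1$. Let $o\ll w\ll z_i$ and $\tau(o,z_i)<\pi$ for $i=1,2$, and put $b=\tau(o,\cdot)-\hp$. Then
\begin{equation}\label{eq:four1}
\tau(z_1,z_2)\geq\tau_r(b(z_1),b(z_2)),\qquad r=\ta_o(w,z_1)+\ta_o(w,z_2).
\end{equation}
If $z_1$ and $z_2$ are timelike related, then also
\begin{equation}\label{eq:four2}
\ta_w(z_1,z_2)\leq\ta_w(o,z_1)+\ta_w(o,z_2).
\end{equation}
\end{pop}
\begin{proof}
We parametrize realizers so that they are at $w$ at time $-\hp$. Let $\alpha,\beta$ be realizers from $w$ of length less than $\pi$. We first note:
\begin{itemize}
\item[(H)] If $\ta_w(\alpha(s),\beta(t))\leq\omega$ whenever this angle is defined, then $\tau(\alpha(s),\beta(t))\geq\tau_\omega(s,t)$ for all $s,t>-\hp$.
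\end{itemize}
Indeed, suppose that $m=\tau_\omega(s,t)>0$. For $s'\in(-\hp,s]$, \eqref{eq:pole2} shows that $\tau(\alpha(s'),\beta(t))$ is either $0$ or at least $\tau_\omega(s',t)\geq m$. It is continuous in $s'$ and positive near $-\hp$, so it is at least $m$ at $s'=s$.

Put $\omega_i=\ta_w(o,z_i)$ and $\omega=\omega_1+\omega_2$. We claim that
\begin{equation}\label{eq:hinge}
\tau(z_1,z_2)\geq\tau_\omega\big(\tau(w,z_1)-\tfrac\pi2,\ \tau(w,z_2)-\tfrac\pi2\big).
\end{equation}
The right hand side is continuous in $w$. Approximating $w$ by interior points of a realizer from $o$ to $w$, we may therefore assume that $w$ is an interior point of a realizer $\sigma$ from $o$ of length less than $\pi$.

Let $\alpha_i$ be a realizer from $w$ to $z_i$. Two applications of Lemma \ref{lem:mono} give
\[
\ta_w(\alpha_i(s),\sigma(t))\leq\ta_w(\alpha_i(s),o)\leq\omega_i
\]
whenever $t>-\hp$ and the first angle is defined. Let $J=(-\hp,-\hp+\delta)$ be a common domain of the three curves. By (H), $D_J(\alpha_i,\sigma)\leq\omega_i$. So $D_J(\alpha_1,\alpha_2)\leq\omega$ by Lemma \ref{lem:gap}.

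Now let $s,t>-\hp$ be any parameters with $\alpha_1(s)\ll\alpha_2(t)$. Choose $t'\leq t$ in $J$, and then $s'\leq s$ in $J$ so close to $-\hp$ that $\tau_\omega(s',t')>0$. Then $\alpha_1(s')\ll\alpha_2(t')$. By Lemma \ref{lem:mono} and \eqref{eq:pole2},
\[
\ta_w(\alpha_1(s),\alpha_2(t))\leq\ta_w(\alpha_1(s'),\alpha_2(t))\leq\ta_w(\alpha_1(s'),\alpha_2(t'))\leq\omega.
\]
The case $\alpha_2(t)\ll\alpha_1(s)$ is symmetric. Hence (H) yields \eqref{eq:hinge}.

By \eqref{eq:pole2} with pole $w$, \eqref{eq:hinge} implies \eqref{eq:four2}. For \eqref{eq:four1}, consider the points
\[
\bar w=(b(w),0),\qquad\bar z_1=(b(z_1),-\ta_o(w,z_1)),\qquad\bar z_2=(b(z_2),\ta_o(w,z_2))
\]
of $\AdS'$. The realizers from $\bar w$ to $\bar z_i$ have lengths $\tau(w,z_i)$. They make the angles $\omega_i$ with the vertical, on opposite sides of it. So the right hand sides of \eqref{eq:hinge} and \eqref{eq:four1} both equal $\bar\tau(\bar z_1,\bar z_2)$.
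\end{proof}

This supplies the hypothesis on angles in the globalization theorem of Beran, Harvey, Napper and Rott.

\begin{cor}\label{cor:glob}
Let $X$ be a connected globally hyperbolic Lorentzian length space with timelike curvature bounded below by $-1$. Then $X$ is regular and satisfies the hypotheses of Theorem \ref{thm:main}.
\end{cor}
\begin{proof}
By \cite[Thms.\ 3.26, 3.28, 3.30]{KS}, $X$ is strongly causal and geodesic, and $\tau$ is finite and continuous. Compactness of causal diamonds gives forward completeness. It remains to prove regularity and the global bound.

Each point has a neighbourhood $V$ which is a finite intersection of timelike diamonds and lies in a comparison neighbourhood. With the induced structure, $V$ is geodesic and has global timelike curvature bounded below by $-1$. It is also strongly causal, since the tips of a diamond around a point of $V$ can be moved into $V$ along timelike curves. So $V$ is regular by Lemma \ref{lem:regular}. A distance realizer violating regularity has a subarc which does so inside some $V$. Hence $X$ is regular.

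Taking upper limits in \eqref{eq:four2} and its time reversal, applied in $V$, gives
\begin{equation}\label{eq:angles}
\ma_x(\alpha,\zeta)\leq\ma_x(\alpha,\beta)+\ma_x(\beta,\zeta)
\end{equation}
for timelike curves from $x$ such that $\beta$ has time orientation opposite to that of $\alpha$ and $\zeta$. Being connected, locally compact and metrizable, $X$ is second countable. It therefore has a time function \cite[Prop.\ 2.12]{BHNR}. Finally, by \cite[Thm.\ 3.6 and Sec.\ 2.2]{BHNR}, a local lower bound in the sense of triangle comparison is global in every connected, globally hyperbolic, regular Lorentzian length space which has a time function and satisfies \eqref{eq:angles}.
\end{proof}

\section{Almost maximal realizers and parallel curves}\label{sec:lines}
Throughout this section, $X$, $T$ and $\gamma:[-\hp+\eps,\hp]\to X$ are as in Theorem \ref{thm:stab}. The letter $C$ denotes positive constants depending only on $T$, which may change from line to line. We assume that $\eps$ is small in terms of $T$.

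\subsection{The two poles}
Let $o_-$ and $o_+$ be the initial and final point of $\gamma$. For $p\in I(o_-,o_+)$ put
\[
b_-(p)=\tau(o_-,p)-\tfrac\pi2,\qquad b_+(p)=\tfrac\pi2-\tau(p,o_+),\qquad E(p)=b_+(p)-b_-(p).
\]
Thus $E(p)=\pi-\tau(o_-,p)-\tau(p,o_+)\geq\eps$. Along $\gamma$ we have $b_+(\gamma(t))=t$ and $E=\eps$. For timelike related $x,y\in I(o_-,o_+)$, put $c_\pm(x,y)=\ta_{o_\pm}(x,y)$.

\begin{lem}[Excess estimate]\label{lem:excess}
There is $C_0=C_0(T)\geq1$ such that $|b_+(p)|<T$ and $E(p)\leq C_0\eps$ for all $p\in I(\gamma(-T),\gamma(T))$.
\end{lem}
\begin{proof}
The functions $b_\pm$ increase strictly along $\ll$. Hence $|b_+(p)|<T$ and $b_-(p)>-T-\eps$. Apply \eqref{eq:concave} to $\gamma$ at the parameters $-\hp+\eps$, $T$ and $\hp$, and use $g(T)\leq1$. This gives
\[
\sin\eps\geq-\cos T\sin b_-(p)+\cos(T-\eps)\sin b_+(p).
\]
So $\cos T\,(\sin b_+(p)-\sin b_-(p))\leq2\eps$, and $E(p)\leq2\eps/(\cos T\cos(T+\eps))$.
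\end{proof}

Define $T'<\hp$ by $\eta(T')=3\eta(T)+1$, and let
\[
\Omega=\{p\in I(o_-,o_+):\ E(p)\leq C_0\eps,\ |b_+(p)|\leq T'\}.
\]
On $\Omega$ we have $\cos b_\pm\geq1/C$. For $p\in\Omega$, the law of cosines gives
\[
\cos b_-(p)\cos b_+(p)\,\big(\cosh\ta_p(o_-,o_+)-1\big)=\cos\eps-\cos E(p)\leq\tfrac12E(p)^2.
\]
Therefore
\begin{equation}\label{eq:theta}
\ta_p(o_-,o_+)\leq C\eps\qquad\text{for }p\in\Omega.
\end{equation}
It is essential for the optimal rate that this angle is of order $\eps$, and not merely of order $\sqrt\eps$.

\begin{lem}[The poles agree]\label{lem:poles}
For timelike related $x,y\in\Omega$,
\[
|\ta_x(y,o_+)-\ta_x(y,o_-)|\leq C\eps\qquad\text{and}\qquad|c_+(x,y)-c_-(x,y)|\leq C\eps.
\]
\end{lem}
\begin{proof}
Let $x\ll y$, and put $A_\pm=\ta_x(y,o_\pm)$ and $B_\pm=\ta_y(x,o_\pm)$. We have to compare $A_+$ with $A_-$, $B_+$ with $B_-$, and $c_+$ with $c_-$. Apply \eqref{eq:four2} to $o_-\ll x\ll y,o_+$, and its time reversal to $o_-,x\ll y\ll o_+$. With \eqref{eq:theta} we get
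\begin{equation}\label{eq:AB}
A_+\leq A_-+C\eps,\qquad B_-\leq B_++C\eps.
\end{equation}
By the law of sines,
\begin{equation}\label{eq:sines}
\sin\tau(x,y)\sinh A_\pm=\cos b_\pm(y)\sinh c_\pm,\qquad\sin\tau(x,y)\sinh B_\pm=\cos b_\pm(x)\sinh c_\pm.
\end{equation}
The function $\phi_\lambda(u)=\arsinh(\lambda\sinh u)$ is increasing and $\max(1,\lambda)$-Lipschitz in $u$, and $|\phi_\lambda-\phi_\mu|\leq|\log(\lambda/\mu)|$. By \eqref{eq:sines},
\[
B_\pm=\phi_{\lambda_\pm}(A_\pm),\qquad A_\pm=\phi_{1/\lambda_\pm}(B_\pm),\qquad\lambda_\pm=\frac{\cos b_\pm(x)}{\cos b_\pm(y)}.
\]
Here $1/C\leq\lambda_\pm\leq C$ and $|\log(\lambda_+/\lambda_-)|\leq C\eps$. So \eqref{eq:AB} implies the opposite inequalities $B_+\leq B_-+C\eps$ and $A_-\leq A_++C\eps$.

Finally, $c_\pm=\phi_{\mu_\pm}(A_\pm)$ with $\mu_\pm=\sin\tau(x,y)/\cos b_\pm(y)$. Since $\mu_\pm\leq C$ and $|\log(\mu_+/\mu_-)|\leq C\eps$, the estimate for $c_\pm$ follows.
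\end{proof}

For the rest of this section we write $b=b_+$ and $c=c_+$.

\begin{pop}[Triangle inequalities]\label{pop:triangle}
Let $x,y,z\in\Omega$, with $z$ timelike related to both $x$ and $y$, and put $r=c(x,z)+c(z,y)$. Then
\[
\tau(x,y)\geq\tau_{r+C\eps}(b(x),b(y)).
\]
In particular, $c(x,y)\leq r+C\eps$ if $x\ll y$.
\end{pop}
\begin{proof}
If $y\ll z\ll x$, the right hand side vanishes. If $x,y\ll z$, the claim is the time reversal of \eqref{eq:four1} with pole $o_+$.

Let $z\ll x,y$. We may assume that $r+C\eps<\eta(b(y))-\eta(b(x))$, with $C$ as large as needed. By Lemma \ref{lem:poles}, the number $r_-=c_-(x,z)+c_-(z,y)$ then satisfies $r_-<\eta(b_-(y))-\eta(b_-(x))$. Now \eqref{eq:four1} with pole $o_-$ shows that $x\ll y$ and $c_-(x,y)\leq r_-$. Applying Lemma \ref{lem:poles} again gives $c(x,y)\leq r+C\eps$, which is the claim by \eqref{eq:pole2}.

It remains to treat $x\ll z\ll y$. Put $A=\ta_z(x,o_+)$, $B=\ta_z(y,o_+)$ and $\Gamma=\ta_z(x,y)$. Apply \eqref{eq:four2} to $x\ll z\ll y,o_+$, and its time reversal to $o_-,x\ll z\ll y$. This gives
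\[
B\leq\Gamma+A,\qquad\ta_z(x,o_-)\leq\Gamma+\ta_z(y,o_-).
\]
By Lemma \ref{lem:poles}, the second inequality implies $A\leq\Gamma+B+C\eps$. Distinguishing $A\leq B$ and $A>B$, we obtain
\[
\cosh(A-B)-\cosh\Gamma\leq C\eps\sinh A.
\]
In $\AdS'$, consider the broken realizer through $(b(x),-c(x,z))$, $(b(z),0)$ and $(b(y),c(z,y))$. Its pieces have lengths $\tau(x,z)$ and $\tau(z,y)$. At the middle point they make the angles $A$ and $B$ with the vertical and lean in the same direction, so the angle between them is $|A-B|$. Subtract the law of cosines for this triangle from the one for $x,z,y$, and use \eqref{eq:taur} and \eqref{eq:sines}:
\begin{align*}
\cos b(x)\cos b(y)\big(\cosh c(x,y)-\cosh r\big)&=\sin\tau(x,z)\sin\tau(z,y)\big(\cosh(A-B)-\cosh\Gamma\big)\\
&\leq C\eps\sin\tau(x,z)\sinh A\\
&=C\eps\cos b(x)\sinh c(x,z).
\end{align*}
Hence $\cosh c(x,y)\leq\cosh r+C\eps\sinh r\leq\cosh(r+C\eps)$.
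\end{proof}

\subsection{Almost parallel curves}
\begin{dfn}
A \emph{fibre} is the concatenation of a realizer from $o_-$ to $p$ and a realizer from $p$ to $o_+$, where $p\in I(o_-,o_+)$ and $E(p)\leq C_0\eps$.
\end{dfn}

The function $b$ is continuous along a fibre and increases strictly from $-\hp+\eps$ to $\hp$. We use it as the parameter, so that $b(\alpha(t))=t$. By the reverse triangle inequality, $E\leq E(p)$ along the fibre. Hence $\alpha([-T',T'])\subseteq\Omega$. Note that $\gamma$ itself is a fibre.

\begin{lem}\label{lem:vertical}
Every fibre $\alpha$ satisfies $c(\alpha(s),\alpha(t))\leq C\eps$ for $-T'\leq s<t\leq T'$.
\end{lem}
\begin{proof}
If both points lie on the second piece of $\alpha$, then $c=0$. If both lie on the first piece, then $c_-=0$ and Lemma \ref{lem:poles} applies. Otherwise the break point lies between them and belongs to $\Omega$, and we use it as the point $z$ in Proposition \ref{pop:triangle}.
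\end{proof}

Write $D=D_{[-T,T]}$. We always have $D\leq2\eta(T)$, since $\tau_{2\eta(T)}$ vanishes on $[-T,T]^2$. The next result shows that a single pair of timelike related points determines the gap between two fibres.

\begin{pop}[Fibres are almost parallel]\label{pop:parallel}
Let $\alpha,\beta$ be fibres, and let $\alpha(s_0)\ll\beta(t_0)$ with $s_0,t_0\in[-T,T]$. Then $D(\alpha,\beta)\leq c(\alpha(s_0),\beta(t_0))+C\eps$.
\end{pop}
\begin{proof}
Put $r=c(\alpha(s_0),\beta(t_0))$, so that $r<2\eta(T)$, and let $q=\beta(T')$. We apply Proposition \ref{pop:triangle} three times, each time together with Lemma \ref{lem:vertical}.

Taking $z=\beta(t_0)$ gives $c(\alpha(s_0),q)\leq r+C\eps$. Next, for $s\in[-T,T]\setminus\{s_0\}$, taking $z=\alpha(s_0)$ gives
\[
\tau(\alpha(s),q)\geq\tau_{r+C\eps}(s,T').
\]
The right hand side is positive, because $r+C\eps<2\eta(T)+1\leq\eta(T')-\eta(s)$. So $\alpha(s)\ll q$ and $c(\alpha(s),q)\leq r+C\eps$ for all $s\in[-T,T]$. Finally, taking $z=q$ shows that both $\tau(\alpha(s),\beta(t))$ and $\tau(\beta(s),\alpha(t))$ are at least $\tau_{r+C\eps}(s,t)$ for all $s,t\in[-T,T]$.
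\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $S$ be the set of fibres, $x_0=\gamma$ and $f(t,\alpha)=\alpha(t)$. The image of $f$ contains $I(\gamma(-T),\gamma(T))$ by Lemma \ref{lem:excess}. Put $d_S(\alpha,\beta)=D(\alpha,\beta)+\eps$ for $\alpha\neq\beta$, and $d_S(\alpha,\alpha)=0$. This is a metric by Lemma \ref{lem:gap}, and $|d_S-D|\leq C\eps$ by Lemma \ref{lem:vertical}.

The lower bound in \eqref{eq:stab} follows from the definition of $D$. For the upper bound, we may assume $\alpha(s)\ll\beta(t)$. Then $\tau(\alpha(s),\beta(t))=\tau_c(s,t)$ with $c=c(\alpha(s),\beta(t))$, and $c\geq d_S(\alpha,\beta)-C\eps$ by Proposition \ref{pop:parallel}. The statement about $\cos\tau$ holds because $\cos\tau_r$ is $2$-Lipschitz in $r$. Optimality is shown in the following example.
\end{proof}

\begin{ex}[The rate is optimal]
Let $\lambda=1+\eps/\pi$, and let $X$ be $\AdS'$ with the time separation $\tau=\bar\tau/\lambda$. This is a globally hyperbolic spacetime of constant curvature $-\lambda^2$. It has timelike curvature bounded below by $-1$ by \cite{BKOR}, and the bound is global by Corollary \ref{cor:glob}. Let $\gamma(t)=(\lambda(t-\frac\eps2),0)$ and $p=(0,\eta(T/4))$. For small $\eps$, the point $p$ lies in $I(\gamma(-T),\gamma(T))$.

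On $[T/2,T]$, the function $\ell(t)=\tau(p,\gamma(t))$ satisfies
\[
\cos(\lambda\ell(t))=\cos\big(\lambda(t-\tfrac\eps2)\big)\cosh\eta(T/4).
\]
As $\eps\to0$, it converges smoothly to a function with values in $(0,\pi)$ and derivative greater than $1$. Differentiating twice gives $\ell''=\lambda\cot(\lambda\ell)(1-\ell'^2)$. So $u=\cos\ell$ satisfies
\[
u''+u=(\ell'^2-1)\sin\ell\,\big(\lambda\cot(\lambda\ell)-\cot\ell\big)\leq-\eps/C.
\]

Suppose that $S$ and $f$ are as in Theorem \ref{thm:stab}, with a small number $\kappa$ in place of $C\eps$. Write $p=f(s,y)$ and $v(t)=\cos\tau_{d_S(y,x_0)}(s,t)$. Then $|u-v|\leq2\kappa$ on $[T/2,T]$. Hence $v<1$ there, and $v''+v=0$ by \eqref{eq:taur}. For a fixed non-zero test function $\psi\geq0$ supported in $(T/2,T)$, we get
\[
\eps/C\leq-\int(u''+u)\psi=\int(v-u)(\psi''+\psi)\leq C\kappa.
\]
\end{ex}

\section{Proof of the main result}\label{sec:proof}
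We first pass to the limit $\eps\to0$ without any completeness assumption.

\begin{pop}[Dense embedding]\label{pop:embed}
Let $X$ be connected and regular, with global timelike curvature bounded below by $-1$. Assume that $\tau<\pi$, that all the sets $I^\pm(p)$ are non-empty, and that condition (ii) of Theorem \ref{thm:main} holds. Then there are a complete length space $S$ of curvature at least $-1$ and a continuous $\tau$-preserving map $F:X\to\Sigma(S)$ with dense image.
\end{pop}
\begin{proof}
Write the given realizers as $\gamma_n:[-\hp+\eps_n,\hp]\to X$, with $\eps_n\to0$ and endpoints $o_\pm^n$. After passing to a subsequence, the point in (ii) is in the past of all midpoints or in the future of all of them.

\smallskip\noindent\emph{Step 1: Each $p\in X$ lies in $I(\gamma_n(-T),\gamma_n(T))$ for some $T<\hp$ and all large $n$.}
Let $B^+$ be the set of all $p$ for which there is $T\in(0,\hp)$ with $\gamma_n(-T)\ll p$ for all large $n$. Define $B^-$ in the same way by $p\ll\gamma_n(T)$. Then $I^\pm(B^\pm)\subseteq B^\pm$, and one of the two sets is non-empty.

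Let $p\in B^+$, with $T$ as in the definition, and choose $p'\gg p$. We use the pole $o=o^n_-$ and the function $b_-=\tau(o,\cdot)-\hp$. Since $\tau(o,p')<\pi$, we have $b_-(p)<T_1:=\hp-\tau(p,p')$. For $w=\gamma_n(-T)$, \eqref{eq:pole} then gives $\ta_o(w,p)<\eta(T_1)+\eta(T+\eps_n)$. Apply \eqref{eq:four1} with $z_1=p$ and $z_2=\gamma_n(T_2)$, noting that $\ta_o(w,z_2)=0$. It shows that $p\ll\gamma_n(T_2)$ as soon as $T_2>0$ and
\[
\eta(T_2-\eps_n)\geq2\eta(T_1)+\eta(T+\eps_n).
\]
This holds for some $T_2<\hp$ and all large $n$. So $B^+\subseteq B^-$, and by time reversal $B^+=B^-$. By Lemma \ref{lem:clopen}, both sets equal $X$.

\smallskip\noindent\emph{Step 2: Construction of $F$.}
Choose $T_n\to\hp$ so slowly that, for large $n$, Theorem \ref{thm:stab} applies to $\gamma_n$ and $T_n$, with errors $\kappa_n=C(T_n)\eps_n\to0$. Let $f_n$ and $(S_n,d_n,x_0^n)$ be the resulting maps and spaces. By Step 1, each $p\in X$ can be written as $f_n(t_n(p),x_n(p))$ for large $n$. If $T$ is as in Step 1, the upper bound in \eqref{eq:stab} gives
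\[
|t_n(p)|<T,\qquad d_n(x_n(p),x_0^n)\leq2\eta(T)+\kappa_n.
\]
So we may take limits along a non-principal ultrafilter and put
\[
b(p)=\lim t_n(p)\in(-\tfrac\pi2,\tfrac\pi2),\qquad\rho(p,q)=\lim d_n(x_n(p),x_n(q)).
\]
Then $\rho$ is a finite pseudometric on $X$, and \eqref{eq:stab} becomes
\begin{equation}\label{eq:limit}
\tau(p,q)=\tau_{\rho(p,q)}(b(p),b(q)).
\end{equation}
Let $S$ be the completion of the metric quotient of $(X,\rho)$, and let $F(p)=(b(p),[p])$. By \eqref{eq:limit}, $F$ preserves $\tau$.

\smallskip\noindent\emph{Step 3: $F$ has dense image and is continuous.}
Fix $p\in X$. By \eqref{eq:limit}, $\tau(o_-^n,p)<b(p)+\hp$ and $\tau(p,o^n_+)<\hp-b(p)$. The sum of the left hand sides tends to $\pi$ by Step 1 and Lemma \ref{lem:excess}. Hence $\tau(p,o_+^n)\to\hp-b(p)$.

Given $t\in(b(p),\hp)$, let $q_n$ be the point with $\tau(p,q_n)=t-b(p)$ on a realizer from $p$ to $o^n_+$. Then
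\[
t\leq b(q_n)<\tfrac\pi2-\tau(q_n,o_+^n)\longrightarrow t.
\]
So $b(q_n)\to t$, and then $\rho(p,q_n)\to0$ by \eqref{eq:limit} and \eqref{eq:taur}. Thus $F(q_n)\to(t,[p])$. The case $t<b(p)$ is symmetric, so $F(X)$ is dense.

It follows that the diamonds $I(F(x),F(y))$ form a basis of the topology of $\Sigma(S)$. Their preimages $I(x,y)$ are open, so $F$ is continuous.

\smallskip\noindent\emph{Step 4: The geometry of $S$.}
By Lemma \ref{lem:proj}, a realizer of $X$ projects to a point or to a shortest path in $S$. Call these paths and their reverses \emph{good}, and parametrize them by arclength. Let $p\in X$ and $y\in S\setminus\{[p]\}$. For $t$ near $\hp$ we have $F(p)\ll(t,y)$. So by density there are good paths from $[p]$ which end arbitrarily close to $y$. Hence $S$ has approximate midpoints. Being complete, it is a length space.

Let $\xi$ be a good path and $y\in S$. We claim that $h(r)=\cosh d_S(y,\xi(r))$ satisfies
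\begin{equation}\label{eq:hyp}
\sinh(r_3-r_1)\,h(r_2)\geq\sinh(r_3-r_2)\,h(r_1)+\sinh(r_2-r_1)\,h(r_3)
\end{equation}
for $r_1<r_2<r_3$. We may assume that $F(\sigma(s_i))=(u_i,\xi(r_i))$ for a realizer $\sigma$ and $s_1<s_2<s_3$. Put
\[
\lambda_1=\frac{\sin(s_3-s_2)}{\sin(s_3-s_1)},\qquad\lambda_3=\frac{\sin(s_2-s_1)}{\sin(s_3-s_1)},\qquad\mu_i=\lambda_i\frac{\cos u_i}{\cos u_2}.
\]
The points $(u_i,r_i)$ lie on a realizer of $\AdS'$. So their images $v_i$ under \eqref{eq:quadric} satisfy $v_2=\lambda_1v_1+\lambda_3v_3$. The first coordinate gives $\sin u_2=\lambda_1\sin u_1+\lambda_3\sin u_3$, and the other two give
\[
\mu_1=\frac{\sinh(r_3-r_2)}{\sinh(r_3-r_1)},\qquad\mu_3=\frac{\sinh(r_2-r_1)}{\sinh(r_3-r_1)}.
\]
Choose $t$ with $F(\sigma(s_3))\ll(t,y)$, and apply \eqref{eq:concave} to points $p_k$ with $F(p_k)\to(t,y)$. In the limit, the numbers $g_i=\sin t\sin u_i+\cos t\cos u_i\,h(r_i)$ satisfy $g_2\geq\lambda_1g_1+\lambda_3g_3$. The terms containing $\sin t$ cancel, which leaves $h(r_2)\geq\mu_1h(r_1)+\mu_3h(r_3)$. This is \eqref{eq:hyp}.

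Inequality \eqref{eq:hyp} is the point-on-side comparison with $\mathbb H^2$, and the rest is a standard argument (cf.\ \cite{AKP}). As in Lemma \ref{lem:mono}, the quotient $(h(r)-h(0)\cosh r)/\sinh r$ is non-increasing in $r\neq0$. By the hyperbolic law of cosines, this has two consequences. First, comparison angles between good paths with a common initial point are non-increasing in both parameters. So the angle $\angle$ between such paths exists and dominates all of them. Second, let $w$ divide a good path into two halves $\xi_\pm$, and let $\zeta$ be a good path from $w$. Then $\angle(\zeta,\xi_+)+\angle(\zeta,\xi_-)\leq\pi$.

Now let $\xi_+$ end at $y_1$, and let $\zeta_2,\zeta_3$ be good paths from $w$ to $y_2,y_3$. By the triangle inequality for angles in metric spaces, the sum of the three comparison angles of $(w;y_1,y_2,y_3)$ is at most
\[
\angle(\xi_+,\zeta_2)+\angle(\xi_+,\zeta_3)+\angle(\zeta_2,\xi_-)+\angle(\xi_-,\zeta_3)\leq2\pi.
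\]
Every point of a good path has the form $[p]$. So by the first paragraph of this step, quadruples of this kind are dense among all quadruples with $y_i\neq w$. Hence $S$ has curvature at least $-1$.
\end{proof}

\begin{rem}
Let $X$ be any regular space with global timelike curvature bounded below by $-1$, possibly with infinite time separations, and let $\gamma:(-\hp,\hp)\to X$ be a realizer. Then Proposition \ref{pop:embed} applies to the subspace $I^+(\gamma)\cap I^-(\gamma)$.
\end{rem}

Next we prove the diameter bound of \cite{BNR} with the non-degeneracy condition replaced by a description of the exceptional spaces.

\begin{pop}[Bonnet-Myers dichotomy]\label{pop:dich}
Let $X$ be connected, strongly causal and geodesic, with global timelike curvature bounded below by $-1$. If $\tau(x,y)\geq\pi$ for some $x,y$, then there is a $\tau$-preserving homeomorphism from an open interval of length greater than $\pi$ onto $X$.
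\end{pop}
\begin{proof}
The space is regular by Lemma \ref{lem:regular}. Replacing $y$ by a point in its future gives a realizer of length greater than $\pi$. By Zorn's lemma, its interior extends to a realizer $\gamma:J\to X$ which is maximal among realizers defined on open intervals. Put $L=\gamma(J)$.

We first show that $L$ is open. Given a point of $L$, shift the parameter so that this point lies in $\gamma((-\hp,\hp))$ and $[-\hp,\hp]\subseteq J$. It suffices to show that each $p\in I(\gamma(-T),\gamma(T))$ with $T<\hp$ belongs to $L$. Put $w=\gamma(\hp)$. Letting $\eps\to0$ in Lemma \ref{lem:excess} gives
\[
\tau(\gamma(-\tfrac\pi2),p)+\tau(p,w)=\pi.
\]
Let $o=\gamma(\hp+\delta)$, with $\delta>0$ so small that $\tau(p,w)+\delta<\pi$. Since $\tau(\gamma(-\hp),o)=\pi+\delta$, the reverse triangle inequality forces $\tau(p,o)=\tau(p,w)+\delta$. That is, $\ta_o(p,w)=0$. Put $t=\hp-\tau(p,w)$. For $s$ near $t$, the time reversal of \eqref{eq:four1} with $r=0$ gives
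\[
\tau(p,\gamma(s))\geq s-t,\qquad\tau(\gamma(s),p)\geq t-s.
\]
So $p$ lies in every timelike diamond containing $\gamma(t)$, and $p=\gamma(t)$ by strong causality.

Let $\beta$ be a realizer with $\beta(t)=\gamma(t)$ for some $t$. For $s>t$, the condition $\beta(s)\in L$ implies $\beta(s)=\gamma(s)$. Since $L$ is open, it follows that $\beta(s)=\gamma(s)$ for all $s\geq t$ at which both curves are defined.

Suppose that $\gamma(t)\ll q$ for some $q\notin L$. By the last paragraph, $t+\tau(\gamma(t),q)\geq\sup J$. Choose $q'\gg q$ and a realizer $\beta$ from $\beta(t)=\gamma(t)$ to $q'$. Its domain reaches beyond $\sup J$. For $t'<t$, a realizer from $\gamma(t')$ to $q'$ also follows $\gamma$, and so it passes through $\gamma(t)$. Hence $\tau(\gamma(t'),q')=t-t'+\tau(\gamma(t),q')$. This shows that $\beta$ extends $\gamma$ as a realizer, contradicting maximality.

Thus $I^+(L)\subseteq L$, and likewise $I^-(L)\subseteq L$. By Lemma \ref{lem:clopen}, $L=X$. Finally, $\gamma$ is an open map because $\gamma((s,t))=I(\gamma(s),\gamma(t))$.
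\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The dichotomy is Proposition \ref{pop:dich}, and the converse statement is Proposition \ref{pop:converse}. Assume that $\tau<\pi$. Clearly (i) implies (ii). Condition (iii) implies (i), since a realizer between two points of a vertical line runs along that line.

Assume (ii). By Lemma \ref{lem:regular} and strong causality, Proposition \ref{pop:embed} applies and gives a map $F:X\to\Sigma(S)$. The topology of $X$ is generated by the sets $I(x,y)=F^{-1}(I(F(x),F(y)))$. As $X$ is Hausdorff, $F$ is therefore injective and a homeomorphism onto its image.

Let $v\in\Sigma(S)$. By density there are $p_k,z\in X$ with
\[
F(p_k)\ll F(p_{k+1})\ll v\ll F(z)\qquad\text{and}\qquad F(p_k)\to v.
\]
By forward completeness, a subsequence of $(p_k)$ converges to a point $p$, and $F(p)=v$ by continuity. So $F$ is onto. Any two points of $S$ are then the projections of timelike related points of $X$. Hence $S$ is geodesic by Lemma \ref{lem:proj}, and (iii) holds.

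It remains to consider the causal relation. Given $q\in X$, choose $q_k$ such that $F(q_k)$ descends vertically to $F(q)$. If $p\leq q$, then $p\ll q_k$ for all $k$, and hence $F(p)\leq F(q)$. If $F(p)\leq F(q)$, then $q_k\in J(p,q_1)$ for all $k$. So $p\leq q$ provided that this diamond is closed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gh}]
By Corollary \ref{cor:glob}, Theorem \ref{thm:main} applies. Causal diamonds are compact, so the homeomorphism preserves $\leq$. If $B\subseteq S$ is the closed ball of radius $\eta(t)$ about $y$, then $\{0\}\times B$ is a closed subset of the compact set $J((-t,y),(t,y))$. Hence $S$ is proper.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:compact}]
Suppose that $X$ is not an interval. By Corollary \ref{cor:glob} and Proposition \ref{pop:dich}, $\tau<\pi$. So there are realizers whose lengths tend to $\pi$. Cover $A$ by finitely many diamonds $I(x_i,y_i)$. Every point of $X$ lies in some $I^+(x_i)$ or $I^-(y_i)$, so one of these sets contains the midpoints of infinitely many of the realizers. Thus condition (ii) of Theorem \ref{thm:main} holds, hence so does (i), and Corollary \ref{cor:gh} applies. Every point of $\{0\}\times S$ is causally related to a point of the compact set $A$. So the proper space $S$ is bounded, and therefore compact.
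\end{proof}

We end by showing that condition (ii) of Theorem \ref{thm:main} cannot be weakened to $\sup\tau=\pi$.

\begin{ex}\label{ex:wedge}
Let $W=\{(t,x)\in\AdS':|\eta(t)|<x\}$. Along future directed causal curves, $x+\eta(t)$ is non-decreasing and $x-\eta(t)$ is non-increasing. So $W$ is causally convex in $\AdS'$, and it is a connected globally hyperbolic spacetime with global timelike curvature bounded below by $-1$. Its vertical segments have lengths tending to $\pi$ as $x\to\infty$. By \eqref{eq:taur}, the only realizers of length $\pi$ in $\AdS'$ are the full vertical lines, and none of these lies in $W$. Hence $W$ is not a suspension.
\end{ex}

\begin{thebibliography}{99}
\bibitem{AGKS} S.~B. Alexander, M.~Graf, M.~Kunzinger, C.~S\"amann. Generalized cones as Lorentzian length spaces: causality, curvature, and singularity theorems. arXiv:1909.09575.
\bibitem{AKP} S.~Alexander, V.~Kapovitch, A.~Petrunin. \emph{Alexandrov geometry: foundations}. Amer. Math. Soc., 2024.
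\bibitem{AGH} L.~Andersson, G.~J. Galloway, R.~Howard. A strong maximum principle for weak solutions of quasi-linear elliptic equations with applications to Lorentzian and Riemannian geometry. \emph{Comm. Pure Appl. Math.} 51 (1998).
\bibitem{Ber} T.~Beran. A Bonnet-Myers rigidity theorem for globally hyperbolic Lorentzian length spaces. arXiv:2401.17017.
\bibitem{BBC} T.~Beran, M.~Braun, M.~Calisti, N.~Gigli, R.~J. McCann, A.~Ohanyan, F.~Rott, C.~S\"amann. A nonlinear d'Alembert comparison theorem and causal differential calculus on metric measure spacetimes. arXiv:2408.15968.
\bibitem{BHNR} T.~Beran, J.~Harvey, L.~Napper, F.~Rott. A Toponogov globalisation result for Lorentzian length spaces. arXiv:2309.12733.
\bibitem{BHS} T.~Beran, J.~Harvey, C.~S\"amann. Curvature bounds, regularity and inextendibility of spacetimes. arXiv:2603.20802.
\bibitem{BKOR} T.~Beran, M.~Kunzinger, A.~Ohanyan, F.~Rott. The equivalence of smooth and synthetic notions of timelike sectional curvature bounds. arXiv:2403.18077.
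\bibitem{BKR} T.~Beran, M.~Kunzinger, F.~Rott. On curvature bounds in Lorentzian length spaces. arXiv:2309.12062.
\bibitem{BNR} T.~Beran, L.~Napper, F.~Rott. Alexandrov's patchwork and the Bonnet-Myers theorem for Lorentzian length spaces. arXiv:2302.11615.
\bibitem{BORS} T.~Beran, A.~Ohanyan, F.~Rott, D.~A. Solis. The splitting theorem for globally hyperbolic Lorentzian length spaces with non-negative timelike curvature. arXiv:2209.14724.
\bibitem{BS} T.~Beran, C.~S\"amann. Hyperbolic angles in Lorentzian length spaces and timelike curvature bounds. \emph{J. Lond. Math. Soc.} 107 (2023).
\bibitem{BBI} D.~Burago, Yu.~Burago, S.~Ivanov. \emph{A course in metric geometry}. Amer. Math. Soc., 2001.
\bibitem{BGP} Yu.~Burago, M.~Gromov, G.~Perelman. A.~D. Alexandrov spaces with curvature bounded below. \emph{Russian Math. Surveys} 47 (1992).
\bibitem{Cheng} S.-Y. Cheng. Eigenvalue comparison theorems and its geometric applications. \emph{Math. Z.} 143 (1975).
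\bibitem{GGMOWZ} N.~Gigli, M.~Graf, R.~J. McCann, A.~Ohanyan, E.~Woolgar, M.~Zanardini. Almost-splitting of spacetimes under timelike sectional curvature bounds. arXiv:2610.10051.
\bibitem{KS} M.~Kunzinger, C.~S\"amann. Lorentzian length spaces. \emph{Ann. Global Anal. Geom.} 54 (2018).
\bibitem{Min} E.~Minguzzi. Global hyperbolicity meets order completeness. arXiv:2608.03476.
\end{thebibliography}
\end{document}
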